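\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\operatorname{ad}}
\newcommand \g{\mathfrak g}
\newcommand \n{\mathfrak n}
\newcommand \h{\mathfrak h}
\newcommand \ag{\mathfrak a}
\newcommand \bg{\mathfrak b}
\newcommand \kg{\mathfrak k}
\newcommand \mg{\mathfrak m}
\newcommand \pg{\mathfrak p}
\newcommand \sg{\mathfrak s}
\newcommand \tg{\mathfrak t}
\newcommand \cW{\mathcal W}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

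\begin{document}

\title[Optimal pinching of negative Ricci curvature]{Optimal pinching of negative Ricci curvature on solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the best pinching constant for left-invariant metrics of negative Ricci curvature on every completely solvable Lie group, and on every non-unimodular solvable Lie group with nilradical of codimension one. The nilradical $\n$ is arbitrary. For $0 \le \delta<1$, a metric with $-1<\Ric<-\delta$ exists if and only if, for every nontrivial balanced filtration of $\n$, the sum of the absolute values of the negative weights exceeds $\delta$ times the sum of the positive weights. For filiform nilradicals this reduces to a linear programme, and the linear forms in Nikolayevsky's existence criterion appear as the numerators of the pinching constant.
\end{abstract}

\maketitle

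\section{Introduction}
\label{s:intro}

Once a manifold is known to carry a metric whose curvature has a given sign, one wants to know how close to a constant that curvature can be made. For left-invariant metrics on a Lie group, both the existence of such a metric and its best pinching depend only on the Lie algebra $\g$, and we will speak of the curvature of an inner product on $\g$. The pinching of negative \emph{sectional} curvature on solvable groups was studied in \cite{EH, BK, Hea}. This paper is concerned with negative \emph{Ricci} curvature.

A unimodular solvable algebra has no inner product with $\Ric<0$ \cite{Dot}. For non-unimodular ones, Nikolayevsky and Nikonorov \cite{NN} solved the existence problem when the nilradical $\n$ is abelian, Heisenberg or standard filiform. Nikolayevsky \cite{Nik} then treated all filiform nilradicals. Two families are exceptional in his result. In a basis $X_1, \dots, X_n$, their nonzero brackets are
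\begin{align*}
L_n \ (n \ge 4): \quad & [X_1,X_i]=X_{i+1}, \quad 2 \le i \le n-1;\\
Q_n \ (n=2m \ge 6): \quad & [X_1,X_i]=X_{i+1}, \quad 2 \le i \le n-2, \\
& [X_j,X_{n+1-j}]=(-1)^{j+1}X_n, \quad 2 \le j \le m.
\end{align*}
For $Y \in \g$, let $\iota_k(Y)$ be the trace of $\ad_Y$ on the characteristic ideal $\Span(X_k, \dots, X_n)$, where $k \ge 2$ for $L_n$ and $k \ge 3$ for $Q_n$.

\begin{theorem}[{\cite[Theorem~3]{Nik}}]\label{t:nik}
Suppose that $\g$ is solvable, is not nilpotent, and has a filiform nilradical. If $\g=\br Y \oplus L_n$, an inner product with $\Ric<0$ exists exactly when $\iota_2(Y), \iota_n(Y)>0$ for a suitable sign of $Y$. If $\g=\br Y \oplus Q_n$, the condition is $\iota_{m+1}(Y), \dots, \iota_n(Y)>0$. In the remaining cases such an inner product always exists.
\end{theorem}

It was asked in \cite{NN} whether the existence is always governed by linear inequalities for a single vector $Y \in \g$, and whether it can be decided on a subalgebra $\br Y \oplus \n$. Der\'e and Lauret \cite{DL} characterised, by means of the moment map, the one-dimensional extensions having an inner product with $\Ric<0$ for which $Y \perp \n$ and $\ad_Y$ is symmetric. Lauret and Will \cite{LW2} constructed a convex cone of derivations which give Ricci negative extensions. Guti\'errez \cite{Gut} confirmed their conjecture about this cone in dimension at most five and for Heisenberg and standard filiform algebras. For non-solvable groups see \cite{LW2} and the recent paper \cite{Li}.

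These results concern the sign of $\Ric$. At the other extreme lies the theory of Einstein solvmanifolds \cite{Heb, Lau, Nik2}. We study the whole range in between. Define the \emph{pinching constant}
\[
\delta(\g)=\sup\{\delta \in [0,1) \, : \, \g \text{ has an inner product with } -1<\Ric<-\delta\},
\]
where $\sup \varnothing=0$ and inequalities for a symmetric operator refer to its eigenvalues. Thus $\delta(\g)>0$ means that $\Ric<0$ is possible, and $\delta(\g)=1$ means that $\g$ has inner products arbitrarily close to being Einstein with $\Ric=-I$. (A different measure of pinching, $\mathrm{scal}^2/\|\Ric\|^2$, was studied in \cite{LW1}.)

We compute $\delta(\g)$ for the solvable algebras whose Killing form $B$ satisfies
\begin{equation}\label{eq:star}
B(X,X) \ge 0 \quad \text{for all $X \in \g$ with } \Tr \ad_X=0.
\end{equation}
This holds for every completely solvable algebra (one in which all the $\ad_X$ have real eigenvalues), and so whenever $\n$ is filiform of dimension at least four. It also holds for every non-unimodular algebra with $\dim \g/\n=1$, in particular for every algebra admitting negative sectional curvature.

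By a \emph{filtration} $F$ of a Lie algebra we mean a family of subspaces $F_t=\Span(X_i : w_i \ge t)$, $t \in \br$, defined by some basis $X_i$ and real \emph{weights} $w_i$, such that $[F_s,F_t] \subset F_{s+t}$. It is \emph{nontrivial} if some weight is nonzero. Put
\[
p(F)=\sum\nolimits_{w_i>0} w_i, \qquad q(F)=\sum\nolimits_{w_i<0} |w_i|, \qquad \iota_F(A)=\sum\nolimits_i w_iA_{ii},
\]
where $A$ is an operator preserving every $F_t$. These numbers do not depend on the basis. Fix a Cartan subalgebra $\h$ of $\g$. For an $\h$-invariant filtration $F$ of $\n$ and $Y \in \h$ we write $\iota_F(Y)=\iota_F((\ad_Y)_{|\n})$. We call $F$ \emph{balanced} if it is $\h$-invariant and $\iota_F(Y)=0$ for all $Y \in \h$.

The main result of the paper is as follows.

\begin{theorem}\label{t:main}
Let $\g \ne 0$ be a solvable Lie algebra satisfying \eqref{eq:star}, with nilradical $\n$, and let $0 \le \delta<1$. The following are equivalent.
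\begin{enumerate}[{\rm (a)}]
\item \label{it:a} There is an inner product on $\g$ with $-1<\Ric<-\delta$.
\item \label{it:b} There is $Y \in \h$ such that $\iota_F(Y)>\delta p(F)-q(F)$ for every nontrivial $\h$-invariant filtration $F$ of $\n$.
\item \label{it:c} Every nontrivial balanced filtration $F$ of $\n$ satisfies $q(F)>\delta p(F)$.
\end{enumerate}
Consequently, with the convention $q/0=\infty$,
\begin{equation}\label{eq:formula}
\delta(\g)=\min\Big\{1, \ \frac{q(F)}{p(F)} \, : \, F \text{ is a nontrivial balanced filtration of } \n\Big\}.
\end{equation}
\end{theorem}

For example, if $\g=\br Y \oplus \n$ with $\n$ abelian, and the eigenvalues of $\ad_Y$ on $\n$ have real parts $0<\la_1 \le \dots \le \la_n$, then $\delta(\g)=\la_1/\la_n$. The case $\delta=0$ of the theorem is an existence criterion with no restriction on the nilradical. Under assumption \eqref{eq:star}, the reduction to one-dimensional extensions proposed in \cite{NN} holds in a quantitative form.

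\begin{corollary*}
If $\g$ is solvable, is not nilpotent, and satisfies \eqref{eq:star}, then
\[
\delta(\g)=\sup\nolimits_{Y \in \g \setminus \n} \delta(\br Y \oplus \n).
\]
\end{corollary*}

For every algebra of Theorem~\ref{t:nik} with $n=\dim \n \ge 4$, formula \eqref{eq:formula} reduces to a finite linear programme (Proposition~\ref{p:lp}). We solve it near the boundary of the cones of Theorem~\ref{t:nik}. Let $\g=\br Y \oplus \n$, where $\n$ is $L_n$ or $Q_n$. Write $\iota_k=\iota_k(Y)$ and put
\[
\begin{array}{lllll}
L_n: & \ell=n-1, & \kappa=n-5, & \xi=\dfrac{\iota_2}{n-1}, & \eta=\iota_n;\\[3mm]
Q_n: & \ell=n-2, & \kappa=m-4, & \xi=\dfrac{n+2}{2n}\,\iota_n, & \eta=\displaystyle\min_{m<k\le n}\frac{\iota_k}{n-k+1}.
\end{array}
\]
For some $a,d \in \br$, the eigenvalues of $\ad_Y$ on $\n$ are
\begin{equation}\label{eq:eig}
\la_1=a, \qquad \la_i=d+(i-2)a \quad (2 \le i \le \ell+1),
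\end{equation}
together with $\la_n=2d+(n-3)a$ in the case of $Q_n$, and $\iota_k=\la_k+\dots+\la_n$.

\begin{theorem}\label{t:fili}
In this notation, let $\sigma=1+\frac{1}{12}\ell(\ell^2-1)$.
\begin{enumerate}[{\rm (1)}]
\item \label{it:f1} If $a>0$ and $0<\xi \le \dfrac{2\sigma a}{n(\ell-1)}$, then $\delta(\g)=\dfrac{\xi}{\sigma a}$.
\item \label{it:f2} If $a<0$ and $0<\eta \le \kappa|a|$, then $\delta(\g)=\dfrac{\eta}{\eta+(\ell-1)|a|}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:star}
Assumption \eqref{eq:star} cannot simply be dropped: formula \eqref{eq:formula} fails for the Lie algebra of the affine group of $\bc$. We prove this, and describe what remains open, at the end of Section~\ref{s:proof}.
\end{remark}

The necessity in Theorem~\ref{t:main} comes from taking a weighted trace of $\Ric$, as was done for ideals in \cite{NN, Nik} and for Einstein metrics in \cite{Lau}. For the sufficiency, a variational argument in the manner of Kempf and Ness \cite{KN} gives an inner product which is pinched in the directions of $\n$. The main difficulty is to show that the directions transversal to $\n$ impose no further condition (Proposition~\ref{p:ball}). This rests on an inequality for the trace norm of a symmetric derivation (Lemma~\ref{l:norm}).

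\section{Preliminaries}
\label{s:pre}

\subsection{Ricci tensor}
\label{ss:ricci}

Let $V$ be a Euclidean space with an orthonormal basis $e_i$. For operators on $V$ we use the inner product $\<A,A'\>=\Tr(A^tA')$ and its norm $\|\cdot\|$. For a bracket $\mu$ on $V$ put $c_{ij}^k=\<\mu(e_i,e_j),e_k\>$ and $\|\mu\|^2=\sum_{i,j,k}(c_{ij}^k)^2$. The group $\mathrm{GL}(V)$ acts on brackets by $h.\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot)$, and its Lie algebra acts by $A.\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)$.

The Ricci operator of the metric Lie algebra $(V,\mu)$ is
\begin{equation}\label{eq:ric}
\Ric=M_\mu-\tfrac12B-(\ad_H)^s, \qquad M_\mu=-\tfrac12\sum\nolimits_i \ad_{e_i}^t\ad_{e_i}+\tfrac14\sum\nolimits_i \ad_{e_i}\ad_{e_i}^t,
\end{equation}
where $\<H,X\>=\Tr\ad_X$ and $A^s=\frac12(A+A^t)$; see \cite[Section~2.1]{NN}. For every operator $A$ we have
\begin{equation}\label{eq:mm}
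\<A,M_\mu\>=\tfrac14\<A.\mu,\mu\>.
\end{equation}
Hence $\Tr M_\mu=-\frac14\|\mu\|^2$, and $M_\mu$ is orthogonal to all derivations. If both $D$ and $D^t$ are derivations, then $\<[A,D].\mu,\mu\>=0$ for all $A$, and so $M_\mu$ commutes with $D$.

\subsection{Filtrations}
\label{ss:filt}

A filtration $F$ of $(V,\mu)$ corresponds to a unique symmetric operator $W$ such that $F_t$ is the sum of the eigenspaces of $W$ with eigenvalues at least $t$. Denote by $\cW(\mu)$ the set of these operators, and write $p(W), q(W)$ for $p(F), q(F)$.

Let $W$ be symmetric, with $We_i=w_ie_i$. Then $W \in \cW(\mu)$ if and only if $w_k \ge w_i+w_j$ whenever $c_{ij}^k \ne 0$. This is equivalent to $\|e^{-sW}.\mu\|$ being bounded for $s \ge 0$, and also to its being bounded by $\|\mu\|$. So $\cW(\mu)$ is a closed cone. Similarly, an operator $A$ preserves $F$ if and only if $\|e^{-sW}Ae^{sW}\|$ is bounded for $s \ge 0$, and then it is bounded by $\|A\|$. For $W \in \cW(\mu)$ and $A$ preserving $F$ we have $\iota_F(A)=\<W,A\>$ and
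\begin{equation}\label{eq:pos}
\begin{gathered}
\<W,M_\mu\>=\tfrac14\sum\nolimits_{i,j,k}(w_k-w_i-w_j)(c_{ij}^k)^2 \ge 0, \\
\<W,[A,A^t]\>=\sum\nolimits_{i,k}(w_k-w_i)A_{ki}^2 \ge 0.
\end{gathered}
\end{equation}

Suppose now that $\ag$ is a space of symmetric derivations of $\mu$, that $\kg$ is a space of skew-symmetric derivations, and that $\ag+\kg$ is abelian. Let $G$ be the centraliser of $\ag+\kg$ in $\mathrm{GL}(V)$. Let $\pg$ be the space of symmetric operators commuting with $\ag+\kg$, and let $\pg_0$ be the orthogonal complement to $\ag$ in $\pg$. A filtration is $(\ag+\kg)$-invariant exactly when $W \in \pg$. For $h \in G$, the elements of $\ag+\kg$ are derivations of $h.\mu$, so $M_{h.\mu} \in \pg_0$.

The next lemma is a real form of Borel's fixed point theorem.

\begin{lemma}\label{l:fix}
Let $\sg$ be a Lie algebra of derivations of $\mu$ which commute with $\ag+\kg$ and are triangular in a common real basis. For every $(\ag+\kg)$-invariant filtration $F$ there is an $(\ag+\kg+\sg)$-invariant filtration $F'$ with the same weights, such that $\iota_{F'}=\iota_F$ on $\ag$.
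\end{lemma}
\begin{proof}
Consider the $(\ag+\kg)$-invariant filtrations having the same weights and the same restriction of $\iota$ to $\ag$ as $F$. They form a nonempty closed subset $Z$ of a flag manifold, and $Z$ is invariant under $e^A$, $A \in \sg$. Embed the flag manifold in a projective space by the Pl\"ucker and Segre maps. Every $A \in \sg$ has real eigenvalues in the corresponding representation. So for $z \in Z$ the limit of $e^{tA}z$ as $t \to \infty$ exists and is fixed by $A$. If $\sg \ne 0$, it has an ideal $\sg'$ of codimension one. By induction, the fixed set of $\sg'$ in $Z$ is nonempty. It is closed and $\sg$-invariant, and it remains to take the above limit for $z$ in this set and $A \in \sg \setminus \sg'$.
\end{proof}

\subsection{Solvable algebras and their Cartan subalgebras}
\label{ss:cartan}

Let $\g$ be solvable. Its nilradical $\n$ is the set of ad-nilpotent elements. The regular elements of $\g$ are dense, each of them lies in a Cartan subalgebra, and all Cartan subalgebras are conjugate by automorphisms of $\g$ \cite[Chapter~VII, \S\S2,~3]{Bou}. We have the $\h$-invariant Fitting decomposition $\g=\h \oplus \mg$, with $\mg \subset [\g,\g] \subset \n$. Every $\h$-invariant subspace is the sum of its intersections with $\h$ and $\mg$.

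Decompose $\n^\bc$ into the generalised weight spaces $\n_\alpha$ of $\h$. For $X \in \h$, let $D_X$ and $K_X$ act on $\n_\alpha$ as the scalars $\operatorname{Re}\alpha(X)$ and $\mathrm{i}\operatorname{Im}\alpha(X)$, and write
\[
(\ad_X)_{|\n}=D_X+K_X+N_X.
\]
The three summands are real derivations of $\n$ and depend linearly on $X$. Each of them is a polynomial in $(\ad_X)_{|\n}$. Put $\ag=\{D_X : X \in \h\}$ and $\kg=\{K_X : X \in \h\}$. The algebra $\ag+\kg$ is abelian, commutes with all the $N_X$, and annihilates $\h \cap \n$. The $N_X$ form a Lie algebra of nilpotent operators, so they are strictly triangular in a common basis.

Choose a conjugation-invariant Hermitian product on $\n^\bc$ for which the $\n_\alpha$ are orthogonal. It gives an inner product on $\n$ for which $\ag$ is symmetric and $\kg$ is skew-symmetric, so Section~\ref{ss:filt} applies to $V=\n$. If $F$ is $\h$-invariant, then $\iota_F(X)=\<W,D_X\>$. Therefore \emph{the balanced filtrations correspond to those $W \in \cW(\mu) \cap \pg_0$ whose filtration is preserved by all the $N_X$}. These operators form a closed cone, so the minimum in \eqref{eq:formula} is attained.

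\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

The implication \eqref{it:b}$\Rightarrow$\eqref{it:c} is obvious, and \eqref{eq:formula} follows from the equivalence of \eqref{it:a} and \eqref{it:c}.

\medskip

\textbf{Necessity.} We prove that \eqref{it:a} implies \eqref{it:b}. We may assume that $H \in \h$. Indeed, suppose $H \ne 0$. Replacing the inner product by $\<Q\cdot,\cdot\>$, with $Q$ symmetric and close to $I$, preserves \eqref{it:a} and replaces $H$ by $Q^{-1}H$. These vectors fill a neighbourhood of $H$, so we can make $H$ regular. An automorphism of $\g$ then moves it into $\h$.

We show that $Y=H$ satisfies \eqref{it:b}. Let $F$ be a nontrivial $\h$-invariant filtration of $\n$. Put
\[
\tilde F_t=F_t \quad (t>0), \qquad \tilde F_t=F_t+\h \quad (t \le 0).
\]
As $\h$ is a subalgebra preserving $F$, this is an $\h$-invariant filtration of $\g$. It agrees with $F$ on $\mg$. Its weights on $\h$ are obtained from the weights of $F$ on $\h \cap \n$ by replacing the negative ones by zero and adding some zeros. Since $\ad_H$ is nilpotent on $\h$, we get
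\[
p(\tilde F)=p(F), \qquad q(\tilde F) \le q(F), \qquad \iota_{\tilde F}(\ad_H)=\iota_F(H).
\]

Let $W$ be the operator of $\tilde F$ relative to the given inner product on $\g$, with $We_i=w_ie_i$. If $w_i>0$, then $e_i \in \n$ and $B(e_i,e_i)=0$. If $w_i<0$, then $e_i$ is orthogonal to $\tilde F_0$, which contains $H$. In that case $\Tr\ad_{e_i}=0$, and $B(e_i,e_i) \ge 0$ by \eqref{eq:star}. Hence $\<W,B\> \le 0$. If $W \ne 0$, then \eqref{eq:ric} and \eqref{eq:pos} give
\[
\iota_F(H)=\<W,\ad_H\> \ge \<W,-\Ric\> >\delta p(\tilde F)-q(\tilde F) \ge \delta p(F)-q(F).
\]
If $W=0$, then $\iota_F(H)=p(F)=0$ and $q(F)>0$, so the required inequality holds again.

\medskip

\textbf{Sufficiency.} We prove that \eqref{it:c} implies \eqref{it:a}. We first work in the setting of Section~\ref{ss:filt}. Let $N_1, \dots, N_r$, $r \ge 0$, be operators commuting with $\ag+\kg$. Call $(\mu;N_1, \dots, N_r)$ \emph{$\delta$-stable} if $q(W)>\delta p(W)$ for every nonzero $W \in \cW(\mu) \cap \pg_0$ whose filtration is preserved by all the $N_i$. When $r=0$ we say that $\mu$ is $\delta$-stable. The following lemma takes the place of the convexity argument of \cite[Lemma~5]{Nik}.

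\begin{lemma}\label{l:var}
If $(\mu;N_1, \dots, N_r)$ is $\delta$-stable, then there exist $h \in G$ and $D \in \ag$ such that
\[
\delta<D-M_{h.\mu}-\sum\nolimits_i[P_i,P_i^t]<1, \qquad \text{where } P_i=hN_ih^{-1}.
\]
\end{lemma}
\begin{proof}
Every $h \in G$ has a polar decomposition $h=ke^A$, with $k \in G$ orthogonal and $A \in \pg$. For $D \in \ag$, the map
\[
h \mapsto \sum\nolimits_\la \la \log|\det h_{|\ker(D-\la I)}|
\]
is a homomorphism $G \to \br$ which takes $ke^A$ to $\<D,A\>$. So the elements with $A \in \pg_0$ form a subgroup $G_0$. On $G_0$ consider the functions
\begin{gather*}
\Phi(h)=\tfrac18\|h.\mu\|^2+\tfrac12\sum\nolimits_i\|hN_ih^{-1}\|^2, \\
f(h)=\Phi(h)+\tfrac{\delta}{2}\log\det(h^th)+\tfrac{1-\delta}{2}\log\det(I+h^th).
\end{gather*}
They do not depend on the factor $k$. As $\frac12\log(1+e^{-2w}) \ge \max(-w,0)$, we have
\begin{equation}\label{eq:lower}
f(e^{-W}) \ge \Phi(e^{-W})+q(W)-\delta p(W), \qquad W \in \pg_0.
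\end{equation}

We claim that $f(e^{-W}) \to \infty$ as $\|W\| \to \infty$. Otherwise, there are unit vectors $W_j \to W$ in $\pg_0$ and numbers $s_j \to \infty$ such that $f(e^{-s_jW_j})$ is bounded above. Then \eqref{eq:lower} gives $q(W) \le \delta p(W)$, and also $\Phi(e^{-s_jW_j}) \le Cs_j$ for some $C>0$. The function $s \mapsto \Phi(e^{-sW_j})$ is a combination of exponentials with nonnegative coefficients. By H\"older's inequality,
\[
\Phi(e^{-sW_j}) \le \Phi(I)^{1-s/s_j}(Cs_j)^{s/s_j} \qquad \text{for } 0 \le s<s_j.
\]
In the limit, $\Phi(e^{-sW}) \le \Phi(I)$ for all $s \ge 0$. So $W \in \cW(\mu)$ and the $N_i$ preserve its filtration, which contradicts the stability.

Thus $f$ attains its minimum at a symmetric $h \in G_0$. By \eqref{eq:mm}, for $A \in \pg_0$,
\[
0=\frac{d}{dt}\Big|_{t=0}f(e^{tA}h)=\Big\<A,\, M_{h.\mu}+\sum\nolimits_i[P_i,P_i^t]+R\Big\>,
\]
where $R=\delta I+(1-\delta)h^2(I+h^2)^{-1}$. The second argument lies in $\pg$, so it is an element $D \in \ag$. Since $\delta<R<1$, the lemma follows.
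\end{proof}

Next we remove the operators $N_i$ without losing the stability.

\begin{lemma}\label{l:deg}
Suppose that $(\mu;N_1, \dots, N_r)$ is $\delta$-stable, and that the $N_i$ are derivations of $\mu$ which are strictly triangular in a common basis. Then there is a sequence $h_j \in G$ such that $h_jN_ih_j^{-1} \to 0$ for all $i$, and $h_j.\mu$ converges to a $\delta$-stable bracket $\nu$.
\end{lemma}
\begin{proof}
The unit vectors $W$ in the definition of stability form a compact set, so the data are $\delta'$-stable for some $\delta' \in (\delta,1)$. Apply Lemma~\ref{l:var} to $(\mu;jN_1, \dots, jN_r)$, for $j=1,2,\dots$. We get $h_j \in G$ and $D_j \in \ag$ such that, with $P_{ij}=j\,h_jN_ih_j^{-1}$,
\[
\delta'<R_j:=D_j-M_{h_j.\mu}-\sum\nolimits_i[P_{ij},P_{ij}^t]<1.
\]
The operator $D_j$ is the orthogonal projection of $R_j$ to $\ag$, so it is bounded. Taking traces, we see that $h_j.\mu$ is bounded. Hence $\sum_i[P_{ij},P_{ij}^t]$ is bounded. For each $j$, choose an orthonormal basis in which all the $P_{ij}$ are strictly lower-triangular. The inner product of $\sum_i[P_{ij},P_{ij}^t]$ with $\mathrm{diag}(1,2,\dots,\dim V)$ in that basis is at least $\sum_i\|P_{ij}\|^2$. So the $P_{ij}$ are bounded, and $h_jN_ih_j^{-1} \to 0$.

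Pass to a subsequence along which these bases converge, as do $h_j.\mu, P_{ij}, D_j$ and $R_j$. Call the limits $\nu, P_i, D$ and $R$. The $P_i$ are derivations of $\nu$, commute with $\ag+\kg$, and are strictly triangular in a common basis. Let $W \in \cW(\nu) \cap \pg_0$ be nonzero. By Lemma~\ref{l:fix} we may assume, without changing $p(W)$ and $q(W)$, that the $P_i$ preserve its filtration. Then by \eqref{eq:pos},
\[
0=\<W,D\> \ge \<W,R\> \ge \delta'p(W)-q(W).
\]
This gives $q(W)>\delta p(W)$ if $p(W)>0$. If $p(W)=0$, the same inequality holds because $W \ne 0$.
\end{proof}

To control the directions transversal to $\n$ we need the following estimate. Denote by $\|X\|_1$ the sum of the absolute values of the eigenvalues of a symmetric operator $X$.

\begin{lemma}\label{l:norm}
If $X$ is a symmetric derivation of a metric nilpotent Lie algebra $(V,\mu)$, then
\[
\|X\|_1 \le \|X\|\,\|I+M_\mu\|.
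\]
\end{lemma}
\begin{proof}
Choose the orthonormal basis so that $Xe_i=x_ie_i$. Put $\varepsilon_i=1$ if $x_i \ge 0$ and $\varepsilon_i=-1$ otherwise, and define $S$ by $Se_i=\varepsilon_ie_i$. If $c_{ij}^k \ne 0$, then $x_k=x_i+x_j$, and so $\varepsilon_k-\varepsilon_i-\varepsilon_j=\pm1$. Therefore $\mu=\mu_1+\mu_2$, where $S.\mu_1=-\mu_1$ and $S.\mu_2=\mu_2$, and $X$ is a derivation of both summands. Write $M_i=M_{\mu_i}$. We will show that
\begin{equation}\label{eq:angle}
M_\mu=M_1+M_2, \qquad \<M_1,M_2\> \ge 0.
\end{equation}
This implies the lemma. Indeed, let $Z=S+M_1-M_2$. By \eqref{eq:mm} we have $\<X,Z\>=\|X\|_1$, $\<S,M_1\>=\Tr M_1$ and $\<S,M_2\>=-\Tr M_2$. So
\[
\|Z\|^2=\dim V+2\Tr M_\mu+\|M_1-M_2\|^2 \le \|I+M_\mu\|^2,
\]
and the Cauchy--Schwarz inequality applies.

To prove \eqref{eq:angle} we use the ``big bracket'' of trivectors \cite{KS}. Let $U=V \oplus \bar V$ be the orthogonal sum of two copies of $V$. Let $\tau: u \mapsto \bar u$ be the involution exchanging them, extended to $\Lambda U$. Below, the indices $u,v,a,b,c,d$ run over the basis $\{e_i,\bar e_i\}$. To a bracket with constants $c_{ij}^k$ we assign the trivector $\sum_{i<j,\,k}c_{ij}^k\,e_i \wedge e_j \wedge \bar e_k$. Let $\alpha$ and $\beta$ be the trivectors of $\mu_1$ and $\mu_2$. Write $\alpha_u$ for the contraction of $\alpha$ with $u$, and define the symmetric bilinear operation
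\[
\{\alpha,\beta\}=\sum\nolimits_u \alpha_u \wedge \beta_{\bar u}.
\]
The Jacobi identity for a bracket with trivector $\gamma$ reads $\{\gamma,\gamma\}=0$. We need three observations.

(i) For every $s$, the bracket $\mu_1+e^{2s}\mu_2=e^s(e^{sS}.\mu)$ is a nilpotent Lie bracket. The mixed terms in its Jacobi identity give $\{\alpha,\beta\}=0$. The mixed terms in its Killing form show that the matrix $P_{ij}=\Tr(\ad^{\mu_1}_{e_i}\ad^{\mu_2}_{e_j})$ is skew-symmetric.

(ii) We have $\<\alpha_u,\beta_v\>=0$ for all $u,v$. To see this, give $e_i$ the degree $x_i$ and the sign $\varepsilon_i$, and give $\bar e_i$ the opposite degree and sign. All the monomials of $\alpha$ and $\beta$ have total degree zero and exactly one barred factor. The sum of the signs is $1$ for the monomials of $\alpha$ and $-1$ for those of $\beta$. Suppose $\alpha_u$ and $\beta_v$ have a common monomial. Then $u$ and $v$ lie in the same copy of $V$ and have the same degree. So they have the same sign, and the two sums of signs coincide, which is a contradiction.

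(iii) From the definitions, $\<\alpha_{e_i},\alpha_{\bar e_j}\>=0$ and
\[
2\<M_1e_i,e_j\>=\<\alpha_{\bar e_i},\alpha_{\bar e_j}\>-\<\alpha_{e_i},\alpha_{e_j}\>,
\]
and likewise for $\mu_2$ and $\mu$. Moreover, $\<\alpha_{e_i},\tau(\beta_{e_j})\>=-P_{ij}$, while $\<\alpha_u,\tau(\beta_v)\>=0$ if $u$ or $v$ is barred.

The first claim in \eqref{eq:angle} follows from (ii) and (iii). For the second, identify bivectors with skew-symmetric matrices, keeping the inner product for which the basis monomials are orthonormal. Then
\[
\<\omega_1 \wedge \omega_2,\omega_3 \wedge \omega_4\>=\<\omega_1,\omega_3\>\<\omega_2,\omega_4\>+\<\omega_1,\omega_4\>\<\omega_2,\omega_3\>-\Tr(\omega_1\omega_3\omega_2\omega_4),
\]
as one checks on basis bivectors. Summing over all indices, we obtain
\begin{align*}
\|\{\alpha,\beta\}\|^2&=\sum\<\alpha_u,\alpha_v\>\<\beta_{\bar u},\beta_{\bar v}\>+\sum\<\alpha_u,\beta_{\bar v}\>\<\alpha_v,\beta_{\bar u}\>-T,\\
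\|\{\alpha,\tau\beta\}\|^2&=\sum\<\alpha_u,\alpha_v\>\<\beta_u,\beta_v\>+\sum\<\alpha_u,\tau(\beta_v)\>\<\alpha_v,\tau(\beta_u)\>-T',
\end{align*}
where
\[
T=\sum\alpha_{uab}\,\alpha_{vbc}\,\beta_{\bar ucd}\,\beta_{\bar vda}, \qquad
T'=\sum\alpha_{uab}\,\alpha_{vbc}\,\beta_{u\bar cd}\,\beta_{vd\bar a}.
\]
Interchanging $u$ with $a$ and $v$ with $c$ shows that $T'=T$. Subtracting the two equations and using (i)--(iii), we get
\[
0 \le \|\{\alpha,\tau\beta\}\|^2=4\<M_1,M_2\>+\sum\nolimits_{i,j}P_{ij}P_{ji} \le 4\<M_1,M_2\>. \qedhere
\]
\end{proof}

\begin{proposition}\label{p:ball}
Let $(V,\nu)$ be a nonzero metric nilpotent Lie algebra, let $\ag$ be an abelian algebra of its symmetric derivations, and let $\phi$ be the orthogonal projection of $I$ to $\ag$. If $0 \le \delta<1$ and $D \in \ag$ satisfies $\delta<D-M_\nu<1$, then
\[
\big\|D-\tfrac{1+\delta}{2}\phi\big\|<\tfrac{1-\delta}{2}\|\phi\|.
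\]
\end{proposition}
\begin{proof}
In this proof we take $\kg=0$. Let $W$ be a point of the closed cone $\cW(\nu) \cap \pg$ nearest to $I$, that is, a maximiser of $2\Tr W-\|W\|^2$. (This is a variant of Kempf's optimal direction \cite{Kem}; compare with the stratification in \cite{Lau}.) The orthogonal projection to the centre of $\nu$ lies in this cone and gives a positive value, so $W \ne 0$. Put $\ag'=\ag+\br W$. The cone contains $sW+X$ for all $s>0$ and $X \in \ag$, and therefore
\begin{equation}\label{eq:W}
\<W,X\>=\Tr X \quad \text{for all } X \in \ag'.
\end{equation}
In other words, $W$ is the projection of $I$ to $\ag'$. In particular, $\|\phi\| \le \|W\|$. We claim that
\begin{equation}\label{eq:l1}
\|X\|_1 \le \|X\|\,\|W\| \quad \text{for all } X \in \ag'.
\end{equation}

The limit $\rho=\lim_{s \to \infty}e^{-sW}.\nu$ is a nilpotent Lie bracket, and $\ag'$ is an abelian algebra of its symmetric derivations. Let $W' \in \cW(\rho)$ be nonzero, commute with $\ag'$ and be orthogonal to $\ag'$. Take a common orthonormal eigenbasis of $W$ and $W'$. The nonzero structure constants of $\nu$ with $w_k=w_i+w_j$ are those of $\rho$, and for the other ones $w_k>w_i+w_j$. Hence $W+\epsilon W' \in \cW(\nu) \cap \pg$ for small $\epsilon>0$. By the maximality, $\Tr W' \le \<W,W'\>=0$. So $q(W') \ge p(W')$ and $q(W')>0$. This shows that $\rho$ is $\delta'$-stable relative to $\ag'$, for every $\delta' \in [0,1)$.

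By Lemma~\ref{l:var}, there are $D' \in \ag'$ and a bracket $\rho'$ isomorphic to $\rho$, of which the elements of $\ag'$ are still derivations, such that $\delta'<R':=D'-M_{\rho'}<1$. Let $\delta' \to 1$. Then $R' \to I$. As $D'$ is the projection of $R'$ to $\ag'$, we have $D' \to W$. Hence $I+M_{\rho'}=D'+I-R' \to W$, and \eqref{eq:l1} follows from Lemma~\ref{l:norm} applied to $\rho'$.

Now put $c=\frac12(1+\delta)$, $R=D-M_\nu$ and $X=D-cW \in \ag'$. The operator norm $\theta$ of $R-cI$ is less than $\frac12(1-\delta)$. By \eqref{eq:pos} we have $\<X,M_\nu\>=-c\<W,M_\nu\> \le 0$. So \eqref{eq:W} and \eqref{eq:l1} give
\[
\|X\|^2=\<X,D-cI\> \le \<X,R-cI\> \le \theta\|X\|_1 \le \theta\|X\|\,\|W\|.
\]
Thus $\|D-cW\|<\frac12(1-\delta)\|W\|$. Squaring and using \eqref{eq:W}, we get
\[
\|D\|^2-(1+\delta)\Tr D+\delta\|W\|^2<0.
\]
This remains true with $\|\phi\|$ in place of $\|W\|$. As $\Tr D=\<\phi,D\>$, that is the required inequality.
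\end{proof}

We return to $\g$ and assume \eqref{it:c}. Use the notation and the inner product on $\n$ from Section~\ref{ss:cartan}, and let $\mu$ be the bracket of $\n$. Let $\bg$ be a complement to $\h \cap \n$ in $\h$, so that $\g=\bg \oplus \n$. If $X \in \h$ and $D_X=0$, then $\ad_X$ has imaginary eigenvalues and zero trace. By \eqref{eq:star} these eigenvalues vanish, so $X \in \n$. Thus $X \mapsto D_X$ identifies $\bg$ with $\ag$.

Let $N_1, \dots, N_r$ span $\{N_X : X \in \h\}$. Condition \eqref{it:c} says that $(\mu;N_1, \dots, N_r)$ is $\delta$-stable. Take $h_j$ and $\nu$ from Lemma~\ref{l:deg}. The bracket $\nu$ is nilpotent, being a limit of nilpotent brackets.

We check that $h_jZ \to 0$ for $Z \in \h \cap \n$. The vectors $h_jZ$ lie in the common kernel $V_0$ of $\ag+\kg$. No nonzero $z \in V_0$ is central for $\nu$, as otherwise the orthogonal projection to $\br z$ would be a nonzero element of $\cW(\nu) \cap \pg_0$ with $q=0$. So there is $\epsilon>0$ such that $\|\ad^{h_j.\mu}_z\| \ge \epsilon\|z\|$ for all $z \in V_0$ and all large $j$. For $z=h_jZ$, the left-hand side is $\|h_jN_Zh_j^{-1}\|$, which tends to zero.

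Extend $h_j$ to $\g$ by the identity on $\bg$. Since $[\bg,\bg] \subset \h \cap \n$, the images of the bracket of $\g$ under $h_j$ converge to the bracket of the algebra
\[
\bar\g=\bg \ltimes (\n,\nu),
\]
in which $\bg$ is abelian and $X \in \bg$ acts by $D_X+K_X$. The Ricci operator depends continuously on the bracket. So, as in \cite[Proposition~1]{NN}, it suffices to find an inner product on $\bar\g$ with $-1<\Ric<-\delta$.

By Lemma~\ref{l:var}, after replacing $\nu$ by $h.\nu$ and $h_j$ by $hh_j$ for some $h \in G$, there is $D \in \ag$ with $\delta<D-M_\nu<1$. By Proposition~\ref{p:ball}, $\phi \ne 0$ and
\[
\big\|D-\tfrac{1+\delta}{2}\phi\big\|=\theta\|\phi\| \quad \text{for some } \theta \in \big[0,\tfrac{1-\delta}{2}\big).
\]
Let $J$ be a reflection of the Euclidean space $\ag$, or the identity, which takes $\theta\phi$ to $D-\frac{1+\delta}{2}\phi$. Then $L=\frac{1+\delta}{2}\,\mathrm{id}+\theta J$ is a symmetric operator on $\ag$ with
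\[
\delta<L<1, \qquad L\phi=D.
\]
Give $\bg \cong \ag$ the inner product $(X,X')=\<L^{-1}X,X'\>$ and make it orthogonal to $\n$. As $\Tr X=\<\phi,X\>=(D,X)$ for $X \in \ag$, the vector $H$ of $\bar\g$ is the element of $\bg$ corresponding to $D$.

We now compute $\Ric$ by \eqref{eq:ric}. The operators $D_X+K_X$ are normal, so the block of $\Ric$ on $\n$ is $M_\nu-D$. The Ricci form on $\bg$ is $-\Tr(D_XD_{X'})$, so the block on $\bg$ is $-L$. For $X \in \bg$ and $Z \in \n$, the mixed entry is $-\frac12\Tr((D_X-K_X)\ad^\nu_Z)$. It vanishes, because the derivation $D_X-K_X$ preserves the lower central series of $\nu$, while $\ad^\nu_Z$ maps each of its terms to the next one. Therefore $-1<\Ric<-\delta$. This completes the proof of Theorem~\ref{t:main}. \qed

\begin{proof}[Proof of the Corollary]
Suppose $\g$ satisfies \eqref{it:a}. In the above construction $D \ne 0$, so $D=D_Y$ for a nonzero $Y \in \bg$. The same sequence $h_j$ degenerates $\br Y \oplus \n$ to $\br Y \ltimes (\n,\nu)$. The last two paragraphs, with $\br D$ in place of $\ag$, show that $\br Y \oplus \n$ satisfies \eqref{it:a}.

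Conversely, suppose $\g'=\br Y \oplus \n$ satisfies \eqref{it:a}, where we may take $Y \in \h \setminus \n$. Then $\g'$ is not unimodular \cite{Dot}, so it satisfies \eqref{eq:star}. The element $Y$ is regular in $\g'$. Hence $\h'=\br Y \oplus \n'$ is a Cartan subalgebra of $\g'$, where $\n'$ is the generalised kernel of $\ad_Y$ in $\n$. Let $F$ be a nontrivial filtration of $\n$ which is balanced for $\g$. Apply Lemma~\ref{l:fix} with $\br D_Y$ and $\br K_Y$ in place of $\ag$ and $\kg$, and with $\sg=\br N_Y+(\ad_{\n'})_{|\n}$. We get a filtration with the same weights which is balanced for $\g'$. So $q(F)>\delta p(F)$, and $\g$ satisfies \eqref{it:c}.
\end{proof}

\begin{remark}\label{rem:aff}
Let $\g=\bc \ltimes \bc$ be the Lie algebra of the affine group of $\bc$, viewed as a real algebra. Its nilradical is an irreducible $\h$-module and has no nontrivial balanced filtrations. So the right-hand side of \eqref{eq:formula} equals $1$. However, $\delta(\g) \le \frac35$.

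Indeed, given an inner product, take an orthonormal basis $f_1,f_2$ for $\n^\perp$ which acts on $\n$ by $\alpha I+\theta_1J$ and $\theta_2J$, where $J^2=-I$. Take an orthonormal basis for $\n$ with $Je_2=xe_1$, $Je_1=-ye_2$ and $x \ge y>0$. Let $\omega=[f_1,f_2]$. The diagonal entries of $-\Ric$ are
\begin{gather*}
R(f_1)=2\alpha^2+\tfrac12\theta_1^2(x-y)^2+\tfrac12\|\omega\|^2, \qquad R(f_2)=\tfrac12\theta_2^2(x-y)^2+\tfrac12\|\omega\|^2,\\
R(e_i)=2\alpha^2+\tfrac12(-1)^i(\theta_1^2+\theta_2^2)(x^2-y^2)-\tfrac12\<\omega,e_i\>^2.
\end{gather*}
Suppose they all lie in $(\delta,1)$. Comparing $R(f_1)$ with the mean of the $R(e_i)$, we get $\frac34\|\omega\|^2<1-\delta$. Comparing $R(e_2)$ with $R(e_1)$, we get $\theta_2^2(x-y)^2<1-\delta+\frac12\|\omega\|^2$. Then $\delta<R(f_2)<\frac32(1-\delta)$, so $\delta<\frac35$.

In this example some $\ad_X$, $X \notin \n$, has only imaginary eigenvalues. The proof of the sufficiency used \eqref{eq:star} only to exclude such elements. So for every solvable algebra without them, $\delta(\g)$ is at least the right-hand side of \eqref{eq:formula}. We do not know whether equality holds for all these algebras.
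\end{remark}

\section{Filiform nilradicals and the proof of Theorem~\ref{t:fili}}
\label{s:fili}

Let $E_1, \dots, E_n$ be the standard basis for $\br^n$. We identify diagonal operators with vectors of $\br^n$, and define $p(w)$ and $q(w)$ accordingly.

\begin{proposition}\label{p:lp}
Let $\g$ be completely solvable. Suppose that $\ag$ lies in an abelian algebra $\tg$ of diagonalisable derivations of $\n$ whose weight spaces $\br X_1, \dots, \br X_n$ are one-dimensional. Let $\Delta$ be the set of vectors $E_i+E_j-E_k$ such that $[X_i,X_j]$ is a nonzero multiple of $X_k$. Call a nonzero $w \in \br^n$ \emph{admissible} if $w \perp \ag$ and $\<w,v\> \le 0$ for all $v \in \Delta$. Then
\[
\delta(\g)=\min\{1, \ q(w)/p(w) \, : \, w \text{ is admissible}\}.
\]
In particular, suppose that $r=\la+\sum_{v \in \Delta}x_vv$, with $\la \in \ag$ and $x_v \ge 0$, has positive components. Then $\delta(\g) \ge \min_i r_i/\max_i r_i$.
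\end{proposition}
\begin{proof}
Here $\kg=0$. The admissible vectors are the weights of the nontrivial $\tg$-invariant filtrations $F$ with $\iota_F=0$ on $\ag$. By Lemma~\ref{l:fix} with $\sg=\tg$, every nontrivial balanced filtration has the same weights as one of these. The converse follows from Lemma~\ref{l:fix} with $\sg=\{N_X : X \in \h\}$. So the formula follows from \eqref{eq:formula}. Finally, for an admissible $w$,
\[
0=\<w,\la\> \ge \<w,r\> \ge p(w)\min\nolimits_i r_i-q(w)\max\nolimits_i r_i. \qedhere
\]
\end{proof}

This proposition applies to every non-nilpotent solvable $\g$ with a filiform nilradical of dimension $n \ge 4$. Indeed, let $\n^{(1)}=[\n,\n] \supset \n^{(2)} \supset \dots$ be the lower central series. Together with the ideal $\{X \in \n : [X,\n^{(1)}] \subset \n^{(3)}\}$, it forms a complete flag preserved by all derivations. So $\g$ is completely solvable. By \cite{GK} and \cite[Section~2.2]{Nik}, there are two cases. In the first, $\n$ has rank one and its nonzero semisimple derivations have distinct eigenvalues; we take $\tg=\ag$. In the second, $\n$ is $L_n$ or $Q_n$. As the maximal abelian algebras of diagonalisable derivations are conjugate, we may then take for $\tg$ the two-dimensional algebra of diagonal derivations with eigenvalues as in \eqref{eq:eig}.

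\begin{proof}[Proof of Theorem~\ref{t:fili}]
We have $\ag=\br\la$, where $\la=(\la_1, \dots, \la_n)$. The set $\Delta$ consists of the vectors $v_i=E_1+E_i-E_{i+1}$, $2 \le i \le \ell$, and for $Q_n$ also of the vectors $u_i=E_i+E_{n+1-i}-E_n$, $m<i<n$. Let $c$ be the mean of $\la_2, \dots, \la_{\ell+1}$. Then $\xi=c$ for $L_n$, while $\la_n=2c$ and $\xi=(n+2)c/n$ for $Q_n$. In each case we exhibit a vector $r$ and an admissible vector $w$ which give the same bound in Proposition~\ref{p:lp}.

\eqref{it:f1} Let
\[
r=\la+\frac a2\sum_{i=2}^{\ell}(i-1)(\ell+1-i)\,v_i+\frac{2c}{n}\sum_{m<i<n}u_i,
\]
where the last sum is omitted for $L_n$. Then $r=(\sigma a,\xi, \dots, \xi)$, and so $\delta(\g) \ge \xi/(\sigma a)$.

Put $w_1=-1$ and $w_i=s+\frac12(\ell+3)-i$ for $2 \le i \le \ell+1$. For $Q_n$ put also $w_n=2s$. Then $w \perp \Delta$ and $\<w,\la\>=-\sigma a+\xi\sum_{i \ge 2}w_i$. The last sum equals $\ell s$ for $L_n$ and $ns$ for $Q_n$. Choose $s$ so that $\<w,\la\>=0$. Then $s \ge \sigma a/(n\xi) \ge \frac12(\ell-1)$, so $w_i \ge 0$ for $i \ge 2$. Hence $q(w)=1$ and $p(w)=\sigma a/\xi$, as required.

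\eqref{it:f2} By scaling $Y$ we may assume that $a=-1$. For $L_n$ put $k=n$, and for $Q_n$ let $k>m$ attain the minimum in the definition of $\eta$. In both cases $\iota_k=(n-k+1)\eta$. The vector
\[
w=E_{\ell+1}-E_2+\frac{\ell-1}{\iota_k}(E_k+\dots+E_n)
\]
is admissible, with $q(w)=1$ and $p(w)=1+(\ell-1)/\eta$. It remains to find $r$ with all components in $[\eta,\eta+\ell-1]$. Put $x=(\eta+1)/(\kappa+1) \in (0,1]$.

For $L_n$, the numbers $\la_2, \dots, \la_n$ decrease by steps of one from $\eta+\ell-1$ to $\eta$. So we can take
\[
r=\la+x(v_3+\dots+v_{n-2})=\la+(\eta+1)E_1+xE_3-xE_{n-1}.
\]

For $Q_n$, first consider $r'=\la+\sum_{m<i<n}\max(\eta-\la_i,0)\,u_i$. As $\la_{m+1}, \dots, \la_{n-1}$ decrease,
\[
r'_n=\min_{m<j \le n}\big(\iota_j-(n-j)\eta\big)=\eta.
\]
Since $2c=\iota_n>0$, we have $\la_{n-1}<c<\la_n$. So $\la_{n-1}$ is the smallest of $\la_{m+1}, \dots, \la_n$, and $\la_{n-1} \le \eta$. For $m<i<n$ it follows that
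\begin{gather*}
\eta \le r'_i=\max(\la_i,\eta) \le \eta+n-1-i, \\
\eta+1 \le r'_{n+1-i}=r'_i+2i-n-1 \le \eta+i-2.
\end{gather*}
Thus $r'_2, \dots, r'_n$ lie in $[\eta,\eta+\ell-1]$, with $r'_3 \le \eta+\ell-2$ and $r'_m \ge \eta+1$. So we can take
\[
r=r'+x(v_3+\dots+v_{m-1})=r'+(\eta+1)E_1+xE_3-xE_m. \qedhere
\]
\end{proof}

We conclude with the complete answer in the smallest case. Let $\g=\br Y \oplus L_4$ satisfy the conditions of Theorem~\ref{t:nik}, and scale $Y$ so that $\la=(a,1-a,1,1+a)$ with $a>-1$. Then
\[
\delta(\g)=
\begin{cases}
(1+a)/(2-2a), & -1<a \le 0,\\
(1+2a)/(2-a), & 0 \le a \le \frac13,\\
(2-a)/(1+2a), & \frac13 \le a \le 1,\\
1/(3a), & a \ge 1.
\end{cases}
\]
The upper bounds come from the admissible vectors $\pm(1,-1-a,-a,1-a)$. The lower bounds come from $r=\la+x_2v_2+x_3v_3$, where $(x_2,x_3)$ is $(\frac{1-a}{2},\frac{1+a}{4})$ on the first interval, $(\frac{1+2a}{5},\frac{2-a}{5})$ on the next two, and $(a,a)$ on the last one.

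\end{document}
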